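\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\bf Sharp Poisson and Normal Approximation for Rising Sequences after Shuffles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Rising Sequences after Shuffles}
\end{center}

{\bf Abstract}: The minimum parsimony distance of a riffle shuffled deck is determined by its number of rising sequences. Fulman gave a Poisson approximation for this number after a $k$-shuffle of $n$ cards, effective for $k$ up to about $n/(2\log n)$. We find the exact order of the error in Poisson approximation for all $k$ and $n$, and show that it tends to zero precisely when $k=o(n)$. An upper bound of the best possible form is proved for all biased shuffles. We also obtain a local limit theorem and a normal approximation with the optimal error $C/\sigma$, where $\sigma^2$ is the variance and $C$ is absolute. These hold for every biased shuffle, and indeed for the descents of a sample from any permuton. The tools are a representation by spacings, Stein's method, and generating functions.

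\section{Introduction}

The minimum parsimony distance of an arrangement of cards is the least number of shuffles that could have produced it. For random transpositions, Berestycki and Durrett \cite{BeDu} found that its fluctuations are Poisson at first and normal later on. Fulman \cite{F2} took up the corresponding question for riffle shuffles.

Let $p=(p_1,\dots,p_k)$ be a probability vector with $k\geq 2$ positive entries. In a $p$-shuffle \cite{DFP}, \cite{F1}, a deck of $n$ cards is cut into $k$ packets with multinomial$(n;p)$ sizes, and the packets are interleaved uniformly at random. Let $\pi(i)$ be the final position of card $i$ and let $d$ be the number of descents of $\pi$. The deck then has $d+1$ rising sequences. A succession of such shuffles is again one, so it is enough to study a single shuffle. We call the shuffle unbiased if all $p_a$ equal $1/k$. In that case $\pi$ has probability ${n+k-1-d(\pi) \choose n}k^{-n}$ \cite{BD}. The effect of $r$ ordinary riffle shuffles is an unbiased shuffle with $k=2^r$, and the parsimony distance is $\lceil \log_2(d+1)\rceil$. Throughout we put
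\[ X=k-1-d,\qquad \lambda=\ee(X),\qquad \sigma^2=\Var(d),\qquad x=n\min_a p_a. \]
Thus $x=n/k$ for unbiased shuffles.

The main result of \cite{F2} (Theorem 3.3 and Corollary 3.7 there) is that for unbiased shuffles
\[ d_{TV}\Big(X,\Po\big(\tfrac{k}{n+1}\big)\Big)\leq \Big(\frac{k}{n+1}\Big)^2+\frac{2k}{n+1}+k(n+2)\Big(1-\frac1k\Big)^{n+1}. \]
Here $\Po$ is the Poisson law and $d_{TV}$ is total variation distance. The right side tends to zero only if $k$ is at most about $n/(2\log n)$, and then both laws concentrate at $0$. At the other extreme, $d$ is asymptotically normal for uniform permutations \cite{T}, and Mann (see the account in \cite{F2}) extended this to $k=an^{3/2}$. For $k$ of order $n$, estimates of the mean and variance are given in \cite{SGO} and \cite{F2}. I\c{s}lak \cite{I} proved a Berry--Esseen theorem for the descents of $\pi^{-1}$. That statistic is a sum of $1$-dependent indicators, and its law differs from that of $d$.

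We have three main results. The first (Theorem \ref{poisson}) is that for every $p$-shuffle with $x\geq 1$,
\begin{equation}\label{i1}
d_{TV}(X,\Po(\lambda))\leq C\min(1,\lambda)\,x^2e^{-x}.
\end{equation}
The letters $C,c$ always denote positive absolute constants, and $\asymp$ denotes equality up to such constants. The second (Theorem \ref{exact}) is that for unbiased shuffles with $2\leq k\leq n$,
\begin{equation}\label{i2}
d_{TV}(X,\Po(\lambda))\asymp \min(\lambda,\lambda^2)\min\Big(1,\frac{n}{k^2}\Big),\qquad \lambda\asymp n\Big(1-\frac1k\Big)^n.
\end{equation}
For $k>n$ the distance is bounded away from zero. So the approximation is valid exactly when $k=o(n)$, and the order in (\ref{i1}) is attained whenever $\sqrt n\leq k\leq n$. We do not claim a matching lower bound for each individual biased $p$.

The third result (Theorem \ref{normal}) places no restriction on $n$, $k$ or $p$. With $\mu=\ee(d)$ and $\varphi$ the standard normal density,
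\begin{equation}\label{i3}
\sum_{j\in\zz}\Big|\pp(d=j)-\frac1\sigma\varphi\Big(\frac{j-\mu}{\sigma}\Big)\Big|\leq\frac C\sigma,
\end{equation}
and each term is at most $C/\sigma^2$. Hence $d$ is asymptotically normal if and only if $\sigma\to\infty$, and the Kolmogorov distance then has exact order $1/\sigma$. We prove (\ref{i3}) for the descents of a sample from an arbitrary permuton, with a constant that does not depend on the permuton.

For unbiased shuffles these results locate the transition. If $n/k-\log n\to t$, then $X$ converges to $\Po(e^{-t})$, and $X$ is asymptotically normal if and only if $n/k-\log n\to-\infty$. The parsimony distance itself keeps reporting the true number $r$ of shuffles for longer, until $n/2^r$ falls to $1.2564\ldots$. We find the limiting profile at that point.

The Poisson estimates begin by writing $X$ as the sum of the integer parts of the spacings of a sample. This combines the geometric model of shuffling in \cite{BD} with a relation between descents and integer parts that goes back to Stanley \cite{St}. It leads to a size bias coupling which is nearly monotone. The lower bound in (\ref{i2}) uses Harper's method of real zeros \cite{H} and a theorem of Barbour and Hall \cite{BH}.

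The model for (\ref{i3}) is the local limit theorem of Hwang and Janson \cite{HJ} for occupied urns. Like them we Poissonize, but the Poissonized statistic is not a sum of independent terms. We handle it by cutting into blocks of bounded variance, an idea that Dolgopyat and Hafouta \cite{DH} used for uniformly elliptic Markov chains. Their theorem does not apply here, since order statistics are not uniformly elliptic. As in the work of Dolgopyat and Sarig \cite{DS}, a single local quantity controls both the variance and the characteristic function. We make no use of the exchangeable pair of \cite{F2}.

Section \ref{spacings} introduces the spacings and estimates moments. Section \ref{poissonsec} proves (\ref{i1}) and (\ref{i2}). Section \ref{other} proves (\ref{i3}) and deduces the two transitions.

\section{Spacings, mean, and variance}\label{spacings}

Let $\rho$ be the probability measure on $(0,k)$ with density $p_a$ on $(a-1,a)$. Let $Y_1,\dots,Y_n$ be independent with law $\rho$, with order statistics $Y_{(1)}<\dots<Y_{(n)}$, and put $Y_{(0)}=0$, $Y_{(n+1)}=k$. The numbers of points in the unit intervals are multinomial, and the fractional parts $\{Y_i\}$ are uniform and independent of the integer parts. So we obtain a $p$-shuffle by letting $\pi(i)$ be the rank of $\{Y_{(i)}\}$ among the $n$ fractional parts.

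\begin{lemma}\label{floor}
Let $M_i=\lfloor Y_{(i+1)}-Y_{(i)}\rfloor$. Almost surely $X=\sum_{i=0}^n M_i$. Adding a point to the sample lowers this sum by $0$ or $1$.
\end{lemma}

\begin{proof}
For $1\leq i<n$, the difference $\lfloor Y_{(i+1)}\rfloor-\lfloor Y_{(i)}\rfloor-M_i$ is $1$ if $\pi$ has a descent at $i$, and $0$ otherwise. Also $M_0=\lfloor Y_{(1)}\rfloor$ and $M_n=k-1-\lfloor Y_{(n)}\rfloor$. Summing gives the first claim. The second holds because $\lfloor a+b\rfloor-\lfloor a\rfloor-\lfloor b\rfloor\in\{0,1\}$.
\end{proof}

Call $J=(y,y+j)\subseteq(0,k)$ a {\it hole} if $j$ is a positive integer, $y\in\{0,Y_1,\dots,Y_n\}$, and $J$ contains no sample point. The $i$th spacing contains $M_i$ holes, so $X$ is the number of holes. Writing $q=\rho(J)$, the mean measure of the holes is
\[ \nu(dy,j)=(1-q)^n\delta_0(dy)+n(1-q)^{n-1}\rho(dy),\qquad 0\leq y\leq k-j. \]
Its total mass is $\lambda$. Note that $nq\geq jx$.

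\begin{lemma}\label{pairs}
If $x\geq1$, then
\[ \Delta:=\lambda^2-\ee\sum_{i\neq i'}M_iM_{i'}\leq C\lambda x^2e^{-x}. \]
\end{lemma}

\begin{proof}
Since $x\geq1$ and $k\geq 2$, we have $n\geq2$. The sum counts ordered pairs of disjoint holes $J=(y,y+j)$, $J'=(y',y'+j')$. On disjoint pairs, their mean measure has a density $h$ with respect to $\nu\otimes\nu$. Put $q'=\rho(J')$ and
\[ R=\frac{1-q-q'}{(1-q)(1-q')}=1-\frac{qq'}{(1-q)(1-q')}. \]
If $y,y'>0$, then $h=(1-\frac1n)R^{n-2}/((1-q)(1-q'))$. If $y=0$, then $h=R^{n-1}/(1-q)$, and similarly if $y'=0$. In all cases $h\geq(1-\frac1n)R^n$. Moreover
\begin{equation}\label{Rn}
1-R^n\leq4nqq'.
\end{equation}
This is Bernoulli's inequality if $q,q'\leq\frac12$, and otherwise the right side is at least $2x$. As $1/n\leq nqq'$, we get $1-h\leq5nqq'$. By Cauchy--Schwarz,
\[ \Delta\leq5\lambda n\int q^2\,d\nu+(\nu\otimes\nu)(J\cap J'\neq\emptyset). \]
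For the first term, $(1-q)^{n-1}\leq e^{1-nq}$ gives
\[ n\int q^2\,d\nu\leq\frac{e(n+1)}{n}\sum_{j\geq1}\sup_{u\geq jx}u^2e^{-u}\leq Cx^2e^{-x}. \]

For the second term, fix $u$. At most one hole of length $j'$ starts in $[u,u+1)$. If one does, then for some $1\leq i\leq\lceil x\rceil$ it contains the interval $(u+\frac ix,u+\frac{i-1}x+j')$, of length $j'-1/x$. This has probability at most $\lceil x\rceil e^{1-j'x}$. Summing over $j'$ gives $\nu(y'\in[u,u+1))\leq Cxe^{-x}$. If $J$ meets $J'$ and $y\leq y'$, then $y'\in[y,y+j)$. So the second term is at most $Cxe^{-x}\int j\,d\nu$.

Finally, increasing $j$ by one multiplies $1-q$ by at most $1-x/n$. It therefore multiplies $\nu(dy,j)$ by at most $(1-x/n)^{n-1}\leq e^{-1/2}$. Hence $\int j\,d\nu\leq C\lambda$.
\end{proof}

In the unbiased case the spacings give a short derivation of formulas equivalent to Propositions 2.7 and 2.8 of \cite{F2}.

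\begin{prop}\label{moments}
Let $b_j=(1-j/k)_+^n$. For an unbiased shuffle,
\[ \lambda=(n+1)\sum_{j\geq1}b_j,\qquad \lambda-\sigma^2=(n+1)^2\sum_{j,j'\geq1}\Big(b_jb_{j'}-\frac{n+2}{n+1}b_{j+j'}\Big). \]
\end{prop}

\begin{proof}
The spacings are uniform on a simplex. So $\pp(M_i\geq j)=b_j$, and $\pp(M_i\geq j,M_{i'}\geq j')=b_{j+j'}$ for $i\neq i'$. Also $\ee(M_i(M_i-1))=2\sum_j(j-1)b_j=2\sum_{j,j'}b_{j+j'}$. Hence $\ee(X(X-1))=(n+1)(n+2)\sum_{j,j'}b_{j+j'}$. Now use $\lambda-\sigma^2=\lambda^2-\ee(X(X-1))$.
\end{proof}

Since $b_j\leq b_1^j$ and $e^{-x-n/k^2}\leq b_1\leq e^{-x}$, unbiased shuffles satisfy
\begin{equation}\label{lam}
(n+1)b_1\leq\lambda\leq\frac{(n+1)b_1}{1-e^{-x}},\qquad\mbox{and }\lambda\asymp ne^{-x}\mbox{ if }\sqrt n\leq k\leq n.
\end{equation}

\section{Poisson regime}\label{poissonsec}

A variable $X^*$ has the size biased law of $X$ if $\ee(Xg(X))=\lambda\ee(g(X^*))$ for all $g$. To construct one, choose $J=(y,y+j)$ from $\nu/\lambda$, independently of the sample, and change the sample in two steps.
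\begin{enumerate}
\item If $y>0$, move one point to $y$. Take the point of least index in $J$ if there is one, and $Y_n$ otherwise.
\item Redraw all points still in $J$, independently, from $\rho(\,\cdot\,|J^c)$.
\end{enumerate}
Let $X^*$ be the number of holes of the new sample.

\begin{lemma}\label{coupling}
$X^*$ has the size biased law of $X$, and $X^*\leq X+j$.
\end{lemma}

\begin{proof}
Given $J$ and the set of indices of the points in $J$, the other points are independent with law $\rho(\,\cdot\,|J^c)$. So the new sample consists of $n$ independent points with this law if $y=0$, and of $y$ together with $n-1$ such points if $y>0$. This is the law of the sample given that $J$ is a hole, and the first claim follows.

If $J$ contained no point, then at most one point is moved, and $X^*\leq X+1$ by Lemma \ref{floor}. Otherwise let $a$ be the largest $Y_{(i)}\leq y$ and $b$ the smallest $Y_{(i)}\geq y+j$, where $0\leq i\leq n+1$. The old spacings starting at $a$ and ending at $b$ are distinct, and they contribute at least $\lfloor y-a\rfloor+\lfloor b-y-j\rfloor$ to $X$. Before the redrawn points are put back, the new contribution of $[a,b]$ is $\lfloor y-a\rfloor+\lfloor b-y\rfloor$. This exceeds the old one by at most $j$, and putting points back cannot increase it.
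\end{proof}

\begin{theorem}\label{poisson}
For every $p$-shuffle of $n$ cards with $x=n\min_ap_a\geq1$,
\[ d_{TV}(X,\Po(\lambda))\leq C\min(1,\lambda)\,x^2e^{-x}\qquad\mbox{and}\qquad|\sigma^2-\lambda|\leq C\lambda x^2e^{-x}. \]
\end{theorem}

\begin{proof}
By Lemma \ref{coupling}, $|X+1-X^*|\leq(X+1-X^*)+2(j-1)$. We have
\[ \lambda\ee(X+1-X^*)=\lambda^2-\ee(X(X-1))=\lambda-\sigma^2 \]
and $2\lambda\ee(j-1)=\ee\sum_iM_i(M_i-1)$. Adding these gives
\[ |\lambda-\sigma^2|\leq\lambda\ee|X+1-X^*|\leq\Delta. \]
For any set $A$ of nonnegative integers, Lemma 1.1.1 of \cite{BHJ} provides a function $g$ with $\lambda g(i+1)-ig(i)=1_A(i)-\Po(\lambda)(A)$ for $i\geq0$, and $|g(i+1)-g(i)|\leq\min(1,1/\lambda)$ for $i\geq1$. Therefore
\[ |\pp(X\in A)-\Po(\lambda)(A)|=\lambda|\ee(g(X+1)-g(X^*))|\leq\min(1,1/\lambda)\Delta. \]
Lemma \ref{pairs} completes the proof.
\end{proof}

For the lower bound we use the Bayer--Diaconis formula.

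\begin{lemma}\label{bernoulli}
For an unbiased shuffle, $X$ has the law of a sum of $k-1$ independent Bernoulli variables.
\end{lemma}

\begin{proof}
The formula for the probability of $\pi$ says that
\[ \ee(t^X)=\frac1{n!\,k^n}\Big(\frac{\partial}{\partial t}\Big)^n\sum_{\pi\in S_n}t^{n+k-1-d(\pi)}. \]
The sum is $t^k$ times the Eulerian polynomial, whose zeros are real \cite{Fr}. By Rolle's theorem $\ee(t^X)$ has only real zeros. It has degree $k-1$ and nonnegative coefficients, so it equals $\prod_{i=1}^{k-1}(1-\theta_i+\theta_it)$ with $0<\theta_i\leq1$.
\end{proof}

\begin{theorem}\label{exact}
For an unbiased shuffle with $2\leq k\leq n$,
\[ d_{TV}(X,\Po(\lambda))\asymp\min(\lambda,\lambda^2)\min(1,n/k^2). \]
For $k>n$ the distance is at least $1/256$. Along any sequence of pairs $(k,n)$, it tends to zero if and only if $n/k\to\infty$.
\end{theorem}

\begin{proof}
Barbour and Hall \cite{BH} showed that for a sum of independent Bernoulli$(\theta_i)$ variables with mean $\lambda$, the distance to $\Po(\lambda)$ lies between $\frac1{32}$ and $1$ times $\min(1,1/\lambda)\sum\theta_i^2$. Here $\sum\theta_i^2=\lambda-\sigma^2$. So for $k\leq n$ it suffices to show that $\lambda-\sigma^2\asymp\lambda^2\min(1,x^2/n)$.

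Clearly $\sum\theta_i^2\leq\lambda^2$. If $x^2\leq n$, then Theorem \ref{poisson} and (\ref{lam}) give $\lambda-\sigma^2\leq C\lambda^2x^2/n$. For the lower bound, note that for $j,j'<k$,
\[ b_{j+j'}=b_jb_{j'}\Big(1-\frac{jj'}{(k-j)(k-j')}\Big)_+^n\leq b_jb_{j'}e^{-x^2/n}. \]
Since $\frac{n+2}{n+1}\leq e^{1/n}$, Proposition \ref{moments} gives $\lambda-\sigma^2\geq\lambda^2(1-e^{-(x^2-1)/n})$. This suffices if $x\geq2$. If $1\leq x\leq2$, use instead $\sum\theta_i^2\geq\lambda^2/k=\lambda^2x/n$.

If $k>n$, then $\lambda\geq k-n$ and $\lambda\geq nb_1\geq n/e$. So $\lambda\geq k/4\geq1/2$ and $\sum\theta_i^2\geq\lambda^2/k\geq\lambda/4$, which gives the bound $1/256$. Finally, if $1\leq x\leq x_0$, then $\lambda\geq n4^{-x_0}$ by (\ref{lam}), and the distance is bounded below in terms of $x_0$. If $x\to\infty$, it tends to zero by Theorem \ref{poisson}.
\end{proof}

\section{Other regimes}\label{other}

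A permuton is a probability measure on the unit square with uniform marginals; see the survey \cite{BFW}. Draw $n$ independent points from it, list them from left to right, and let $d$ be the number of descents in the sequence of heights. A $p$-shuffle corresponds to the law of $(\rho((0,Y_1)),\{Y_1\})$. In the first three subsections the permuton is arbitrary, and no constant depends on it or on $n$. The last subsection returns to unbiased shuffles.

Stretch the square to $[0,n]\times[0,1]$, and let $m$ be $n$ times the stretched permuton. The first marginal of $m$ is Lebesgue measure. Let $\Pi$ be a Poisson process with intensity $m$, having $N$ points and $S$ descents. Given $N=n$, the law of $S$ is that of $d$. Put $\cV=\Var(S)$.

\subsection{Variance and characteristic function}

Adjoin to $\Pi$ the corners $(0,0)$ and $(n,1)$, which create no descents. A {\it gap} is a pair $(\alpha,\gamma)$ of consecutive points. Write $\bar\alpha$ for the first coordinate of $\alpha$, and $\ell=\bar\gamma-\bar\alpha$. With $m_-=m+\delta_{(0,0)}$ and $m_+=m+\delta_{(n,1)}$, the mean measure of the gaps is $e^{-\ell}m_-(d\alpha)m_+(d\gamma)$ on $\{\ell>0\}$.

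Inserting a point $\beta$ in the gap raises the number of descents by an amount $\chi(\alpha,\beta,\gamma)\in\{0,1\}$. We set $\chi=0$ unless $\bar\alpha<\bar\beta<\bar\gamma$. Let $\ell_1=\int\chi\,m(d\beta)$ and $\ell_0=\ell-\ell_1$, and define
\[ \cE_j=\ee\sum_{\rm gaps}\min(1,\ell_j)\quad(j=0,1),\qquad\cE=\min(\cE_0,\cE_1). \]
The sum of $\min(1,\ell)$ over the gaps is the measure of the set of $u\in[0,n]$ with a point over $[u-1,u]$. Hence
\begin{equation}\label{sumE}
\cE_0+\cE_1\geq(1-e^{-1})n.
\end{equation}

\begin{lemma}\label{hardy}
$\cV\leq5\cE_1$.
\end{lemma}

\begin{proof}
Let $\Pi_\beta$ be the part of $\Pi$ to the left of $\beta$. The martingale variance identity \cite{LP} states that for square integrable $F(\Pi)$,
\[ \Var(F)=\int\ee\Big[\ee\big(F(\Pi\cup\{\beta\})-F(\Pi)\,\big|\,\Pi_\beta\big)^2\Big]m(d\beta). \]
For $F=S$ the increment depends only on $\beta$ and its two neighbors, so
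\[ \cV=\iint e^{-(\bar\beta-\bar\alpha)}\Big(\int\chi(\alpha,\beta,\gamma)e^{-(\bar\gamma-\bar\beta)}m_+(d\gamma)\Big)^2m(d\beta)\,m_-(d\alpha). \]
Expand the square as an integral over $\gamma,\gamma'$, and integrate first in $\beta$, using
\[ \int\chi(\alpha,\beta,\gamma)\chi(\alpha,\beta,\gamma')e^{\bar\beta}m(d\beta)\leq e^{\min(\bar\gamma,\bar\gamma')}\min\big(1,\ell_1(\alpha,\gamma),\ell_1(\alpha,\gamma')\big). \]
With $f=e^{-\ell}\min(1,\ell_1)$, this gives
\[ \cV\leq\iiint e^{-|\bar\gamma-\bar\gamma'|/2}\sqrt{f(\alpha,\gamma)f(\alpha,\gamma')}\;m_+(d\gamma')\,m_+(d\gamma)\,m_-(d\alpha). \]
Bound the geometric mean by the arithmetic mean. The lemma follows, since $\int e^{-|\bar\gamma-\bar\gamma'|/2}m_+(d\gamma')\leq5$ and $\iint f\,dm_+\,dm_-=\cE_1$.
\end{proof}

\begin{lemma}\label{charfn}
For real $|s|\leq\pi$, we have $|\ee(e^{isd})|\leq Ce^{-cs^2\cE}$. Consequently $\cE\leq C(1+\sigma^2)$.
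\end{lemma}

\begin{proof}
Color the points of $\Pi$ red or blue by fair coin tosses, and condition on the red points. The blue points in different gaps of the red process make independent contributions to $(N,S)$. Fix $j\in\{0,1\}$. A red gap contributes $(0,0)$ with probability $e^{-\ell/2}$, and $(1,j)$ with probability $e^{-\ell/2}\ell_j/2$. Both are at least $w/2$, where $w=e^{-\ell/2}\min(1,\ell_j)$. So the characteristic function of its contribution at $(\theta,s)$ has modulus at most $1-\tau w$, where $\tau=1-|\cos\frac{\theta+js}2|$. If $W$ is the sum of $w$ over the red gaps, then
\[ |\ee(e^{i\theta N+isS})|\leq\ee(e^{-\tau W}). \]
The red gaps have mean measure at least $\frac14e^{-\ell/2}m_-\otimes m_+$, so $\ee(W)\geq\cE_j/4$.

We bound the Laplace transform as in the proof of Janson's inequality \cite{J}. By the Mecke formula, the red process conditioned to have the gap $(\alpha,\gamma)$ is obtained by deleting the points between $\alpha$ and $\gamma$ and adding these two. This creates at most three new gaps, so it raises $W$ by at most $3$. Hence $\ee(We^{-tW})\geq e^{-3}\ee(W)\ee(e^{-tW})$ for $0\leq t\leq1$. Integrating in $t$ gives $\ee(e^{-\tau W})\leq e^{-c\tau\cE_j}$.

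Let $\|\cdot\|$ denote distance to $2\pi\zz$. The geometric mean of the bounds for $j=0$ and $j=1$ is
\[ |\ee(e^{i\theta N+isS})|\leq\exp\big(-c\cE_0\|\theta\|^2-c\cE_1\|\theta+s\|^2\big). \]
Choose $j$ with $\cE_j$ maximal. By (\ref{sumE}) and $\|\theta\|^2+\|\theta+s\|^2\geq s^2/2$, the right side is at most $\exp(-cs^2\cE-cn\|\theta+js\|^2)$. Now
\[ \ee(e^{isd})=\frac1{2\pi\pp(N=n)}\int_{-\pi}^\pi e^{-in\theta}\,\ee(e^{i\theta N+isS})\,d\theta \]
and $\pp(N=n)\geq c/\sqrt n$, which proves the first claim. For the second, take $s=(1+\sigma^2)^{-1/2}$ and use $|\ee(e^{isd})|\geq1-s^2\sigma^2/2\geq\frac12$.
\end{proof}

\subsection{The generating function near the origin}

For $I=(a,b]\subseteq(0,n]$, let $N_I$ and $S_I$ be the numbers of points and of descents in the part of $\Pi$ over $I$. Define the entire function
\[ H_I(z,s)=e^{|I|}\,\ee(z^{N_I}e^{sS_I}). \]
We drop the subscript when $I=(0,n]$. Put $\eta=\frac14(1-\cos\frac1{10})$.

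\begin{lemma}\label{analytic}
There is an absolute $\delta>0$ such that the following hold for complex $|s|\leq\delta$.
\begin{enumerate}
\item For $|z-1|\leq\frac12$, one has $H_I=\exp(z|I|+\Psi_I)$, where $\Psi_I(z,s)$ is analytic and $|\Psi_I|\leq C|s||I|$.
\item For $|z-1|\leq\frac12$ and adjacent intervals $I,J$, one has $|\Psi_{I\cup J}-\Psi_I-\Psi_J|\leq1$.
\item For $|z|\leq2$ and $\re z\leq1-3\eta$, one has $|H_I|\leq2e^{(1-2\eta)|I|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(u)=H_{(a,u]}$. Define $h(u,v)$ in the same way, except that descents are counted after appending a point of height $v$ on the right. Decomposing according to the last point of $\Pi$ gives
\begin{align*}
h(u)&=1+z\int_{(a,u]\times[0,1]}h(u',v')\,dm,\\
h(u,v)&=h(u)+z(e^s-1)\int_{(a,u]\times(v,1]}h(u',v')\,dm.
\end{align*}
Put $\epsilon=|e^s-1|$ and $A(u)=|z|\int_{(a,u]\times[0,1]}|h(u',v')|\,dm$. Then $|h(u,v)-h(u)|\leq\epsilon A(u)$. The functions $h(u)$ and $A(u)$ are Lipschitz, with $h(a)=1$ and $A(a)=0$, and almost everywhere
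\begin{equation}\label{ode}
|h'-zh|\leq\epsilon|z|A,\qquad A'\leq|z|(|h|+\epsilon A).
\end{equation}

For part 1, let $\epsilon\leq1/64$ and suppose that $A\leq16|h|$ on $[a,u]$. On this interval $(\log|h|)'\geq\re z-|z|/4\geq\frac18$ and $A'\leq\frac{15}8|h|$. Hence $h(u)\neq0$ and $A(u)\leq15|h(u)|$. By continuity these conclusions hold for all $u$. Now take $\Psi_I=\int_I(h'/h-z)\,du$. The integrand is analytic in $(z,s)$ and has modulus at most $23\epsilon$.

For part 2, let $I=(a,b]$ lie to the left of $J$. Then $S_{I\cup J}-S_I-S_J$ is the indicator of a descent from the last point over $I$ to the first point over $J$. Decomposing according to these two points gives
\[ |H_{I\cup J}-H_IH_J|\leq\epsilon A(b)\tilde A, \]
where $\tilde A$ is the analog of $A(b)$ for $J$, read from right to left. A half turn of the rectangle preserves descents, so $\tilde A\leq15|H_J|$. Thus $|H_{I\cup J}/(H_IH_J)-1|\leq225\epsilon$. Part 2 follows, because each $\Psi$ vanishes at $s=0$.

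For part 3, put $g=1-2\eta$ and $M=\sup_{u\in I}|h(u)|e^{-g(u-a)}$. For small $\epsilon$, the second inequality in (\ref{ode}) gives $A(u)\leq8Me^{g(u-a)}$. The first then gives
\[ |h(u)|\leq e^{g(u-a)}+2\epsilon\int_a^ue^{(g-\eta)(u-u')}A(u')\,du'\leq\Big(1+\frac{16\epsilon M}\eta\Big)e^{g(u-a)}. \]
So $M\leq2$ when $\epsilon\leq\eta/32$.
\end{proof}

The bound in part 1 is of order $n$, which may be far larger than the variance. The next lemma replaces it by a bound of the order of the variance.

\begin{lemma}\label{blocks}
There is an absolute $\delta>0$ such that for complex $|s|\leq\delta$,
\[ |\Psi(1,s)-s\ee(S)|\leq C(1+\cV),\qquad|\partial_z\Psi(1,s)|^2\leq Cn(1+\cV). \]
\end{lemma}

\begin{proof}
Let $\cV(I)=\Var(S_I)=\partial_s^2\Psi_I(1,0)$, which is continuous in the endpoints of $I$. By Lemma \ref{analytic} and Cauchy's estimate, there is an absolute $K$ with
\[ \cV(I)\leq K|I|,\qquad|\cV(I\cup J)-\cV(I)-\cV(J)|\leq K \]
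for adjacent $I,J$. Working from the left, cut $(0,n]$ into blocks $I_1,\dots,I_B$ with $\cV(I_i)=2K$ for $i<B$ and $\cV(I_B)\leq2K$. Then $B\leq1+n/2$ and $\cV\geq K(B-1)$. Every subinterval $I$ of a block has $\cV(I)\leq4K$.

We show that $T_I=S_I-\ee(S_I)$ has a bounded exponential moment on such intervals, by the stopping argument of the John--Nirenberg inequality. Note that $|T_{I\cup J}-T_I-T_J|\leq1$ for adjacent intervals. Let $I=(a,b]$ lie in a block, put $L=1+4\sqrt K$, and let $\tau$ be the first $u$ with $|T_{(a,u]}|\geq L$. On $\{\tau\leq b\}$ we have $L\leq|T_{(a,\tau]}|\leq L+1$. Given the process up to $\tau$, the process after $\tau$ is still Poisson with intensity $m$. So on this event the conditional mean of $T_I$ has modulus at least $L-1$, and
\[ \pp(\tau\leq b)\leq4K/(L-1)^2=1/4. \]
Choose $\delta_1$ with $e^{\delta_1(L+2)}=2$. Let $M$ be the supremum of $\ee(e^{\delta_1|T_I|})$ over subintervals of the block, which is finite since $|T_I|\leq N+n$. Splitting at $\tau$ gives $M\leq2+\frac14\cdot2M$, so $M\leq4$.

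It follows that for small $\delta$, every block $I$ satisfies $|\ee(e^{sT_I})-1|\leq\frac12$ and $\ee|e^{sT_I}|^2\leq4$. Hence $|\Psi_I(1,s)-s\ee(S_I)|\leq1$, and by Cauchy--Schwarz
\[ |\partial_z\Psi_I(1,s)|=\left|\frac{\ee((N_I-|I|)e^{sT_I})}{\ee(e^{sT_I})}\right|\leq4\sqrt{|I|}. \]
Now sum over the blocks. Joining two intervals changes the sum of the $\Psi$'s, of their $z$ derivatives at $1$, and of the means by $O(1)$, by part 2 of Lemma \ref{analytic} and Cauchy's estimate. So $|\Psi(1,s)-s\ee(S)|\leq CB$ and $|\partial_z\Psi(1,s)|\leq4\sqrt{nB}+CB\leq C\sqrt{nB}$. Since $B\leq1+\cV/K$, the lemma follows.
\end{proof}

We return to a fixed number of points by the saddle point method, as in analytic de-Poissonization \cite{JS}.

\begin{prop}\label{cumulants}
The cumulants of $d$ satisfy $|\kappa_j|\leq j!\,C^j(1+\cV)$ for all $j\geq2$.
\end{prop}

\begin{proof}
We show that for some absolute $\delta>0$ and all complex $|s|\leq\delta$,
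\begin{equation}\label{goal}
\ee(e^{sd})\neq0\qquad\mbox{and}\qquad\big|\log|\ee(e^{sd})|-\ee(S)\,\re s\big|\leq C(1+\cV).
\end{equation}
This suffices: if the real part of an analytic function is bounded in modulus by $M$ on $|s|\leq\delta$, then its $j$th Taylor coefficient, $j\geq1$, has modulus at most $2M\delta^{-j}$. We may assume that $n$ exceeds a large absolute constant, since for bounded $n$, (\ref{goal}) is clear once $\delta$ is small.

For $|w|\leq\frac25$ we have $|e^w-1|\leq\frac12$, so we can define
\[ \phi(w)=e^w-1-w+\Psi(e^w,s)/n. \]
The last term is $O(|s|)$ by Lemma \ref{analytic}. So $|\phi'(0)|\leq C|s|$, and for small $\delta$ we have $|\phi''-1|\leq\frac14$ on $|w|\leq\frac15$. Then $w\mapsto w-\phi'(w)$ is a contraction of this disc. Its fixed point $w_0$ satisfies $\phi'(w_0)=0$ and $|w_0|\leq\frac43|\phi'(0)|$. On the disc,
\begin{equation}\label{taylor}
|\phi(w)-\phi(w_0)-\tfrac12(w-w_0)^2|\leq\tfrac18|w-w_0|^2.
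\end{equation}
Since $\phi'(0)=\partial_z\Psi(1,s)/n$, Lemma \ref{blocks} gives
\begin{equation}\label{saddle}
|n\phi(w_0)-s\ee(S)|\leq n|w_0|^2+|\Psi(1,s)-s\ee(S)|\leq C(1+\cV).
\end{equation}

By Cauchy's formula, with $z=e^{w_0+i\theta}$,
\[ \ee(e^{sd})\,e^{-n\phi(w_0)}=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^\pi H(z,s)z^{-n}e^{-n-n\phi(w_0)}\,d\theta. \]
Both $w_0$ and $\phi(w_0)$ are $O(|s|)$. So for small $\delta$, part 3 of Lemma \ref{analytic} bounds the integrand by $2e^{-\eta n}$ when $|\theta|\geq\frac1{10}$. When $|\theta|\leq\frac1{10}$ the integrand is $e^{n(\phi(w_0+i\theta)-\phi(w_0))}$. By (\ref{taylor}), it differs from $e^{-n\theta^2/2}$ by at most $e^{-3n\theta^2/8}-e^{-n\theta^2/2}$. The integral of this difference over $\rr$ is less than $\frac16\sqrt{2\pi/n}$. Stirling's formula now gives $|\ee(e^{sd})e^{-n\phi(w_0)}-1|\leq\frac12$ for large $n$. Together with (\ref{saddle}), this proves (\ref{goal}).
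\end{proof}

\subsection{Normal approximation}

Write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{normal}
Let $d$ be the number of descents of a sample of size $n$ from any permuton, in particular of any $p$-shuffle. Let $\mu$ and $\sigma^2$ be its mean and variance. Then $1+\sigma^2\asymp1+\cE$. If $\sigma>0$, the errors $a_j=\pp(d=j)-\sigma^{-1}\varphi((j-\mu)/\sigma)$ satisfy
\[ \sup_{j\in\zz}|a_j|\leq\frac C{\sigma^2},\qquad\sum_{j\in\zz}|a_j|\leq\frac C\sigma, \]
and
\[ \sup_{t\in\rr}\Big|\pp\Big(\frac{d-\mu}\sigma\leq t\Big)-\Phi(t)\Big|\asymp\frac1{1+\sigma}. \]
\end{theorem}

\begin{proof}
Replacing every height $v$ by $1-v$ turns $d$ into $n-1-d$. It exchanges $\ell_0$ and $\ell_1$ unless $\Pi$ is empty, so it turns $(\cE_0,\cE_1)$ into $(\cE_1+e^{-n},\cE_0-e^{-n})$. We may therefore assume that $\cE=\cE_1$. Proposition \ref{cumulants} with $j=2$, Lemma \ref{hardy} and Lemma \ref{charfn} then show that
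\[ 1+\sigma^2\asymp1+\cV\asymp1+\cE. \]

The upper bounds are trivial for $\sigma<1$, so let $\sigma\geq1$. By Proposition \ref{cumulants} there is an absolute $\delta\in(0,\pi)$ such that for real $|s|\leq\delta$,
\[ \ee(e^{is(d-\mu)})=e^{-\sigma^2s^2/2+Q(s)}, \]
where $|Q(s)|\leq\sigma^2s^2/4$ and $|Q^{(l)}(s)|\leq C\sigma^2|s|^{3-l}$ for $l=0,1,2$. Thus $D(s)=e^{-\sigma^2s^2/2}(e^{Q(s)}-1)$ satisfies
\[ |D^{(l)}(s)|\leq C\sigma^{l-1}e^{-\sigma^2s^2/8},\qquad l=0,1,2. \]
Fourier inversion, with Lemma \ref{charfn} on $\delta\leq|s|\leq\pi$, gives
\[ a_j=\frac1{2\pi}\int_{-\delta}^\delta D(s)e^{-is(j-\mu)}\,ds+O(e^{-c\sigma^2}). \]
Estimate the integral directly if $|j-\mu|\leq\sigma$, and after two integrations by parts otherwise. The boundary terms are $O(e^{-c\sigma^2})$, and so
\[ |a_j|\leq\frac C{\sigma^2+(j-\mu)^2}+Ce^{-c\sigma^2}. \]
This proves the bound on the supremum. It also bounds the sum over $|j-\mu|\leq\sigma^2$ by $C/\sigma$. The other $j$ contribute $O(\sigma^{-2})$, by Chebyshev's inequality and the Gaussian tail.

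The upper bound on the Kolmogorov distance follows, since Riemann sums of $\varphi$ with mesh $1/\sigma$ have error $O(1/\sigma)$. For the lower bound, let $\sigma>0$ be arbitrary. By Chebyshev's inequality, $d$ has an atom of mass at least $\frac34(4\sigma+1)^{-1}$. As $\Phi$ is continuous, the distance is at least half of this.
\end{proof}

\subsection{The transition and the parsimony distance}

\begin{cor}\label{transition}
For unbiased shuffles, $1+\sigma^2\asymp1+ne^{-n/k}$. Let $n\to\infty$, with $k=k(n)\geq2$ arbitrary, and put $t_n=n/k-\log n$.
\begin{enumerate}
\item If $t_n\to\infty$, then $\pp(X=0)\to1$.
\item If $t_n\to t\in\rr$, then $X$ converges in total variation to $\Po(e^{-t})$.
\item $X$ is asymptotically normal if and only if $t_n\to-\infty$. In that case the Kolmogorov distance has exact order $n^{-1/2}e^{n/(2k)}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{poisson} there is an absolute $x_0\geq1$ such that $\sigma^2\asymp\lambda$ for $x\geq x_0$. For such $x$ the variance estimate follows from (\ref{lam}), since $\lambda$ and $ne^{-x}$ are both bounded when $k<\sqrt n$.

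Now let $x\leq x_0$. We may assume $n\geq6x_0$. As $\cE\leq n+1$, by Theorem \ref{normal} it suffices to show that $\cE\geq cn$. The point over $u$ has height $\{u/x\}$. Consider a gap between two points of $\Pi$, of length $\ell=x(j+\theta)$ with $j$ an integer and $0\leq\theta<1$. By Lemma \ref{floor}, a point inserted at distance $xy$ from its left end adds a descent exactly when $\{y\}>\theta$, up to a null set. So $\ell_1=xj(1-\theta)$ and $\ell_0=x(j+1)\theta$. Both are at least $1/6$ if $x_0\leq\ell\leq3x_0$ and $\frac13\leq\theta\leq\frac23$. These $\ell$ form a set of measure at least $1/3$, and the lengths of such gaps have mean measure $(n-\ell)e^{-\ell}d\ell$. Hence $\cE\geq cn$.

By (\ref{lam}) and the bounds on $b_1$ preceding it, $\lambda\to0$ in case 1 and $\lambda\to e^{-t}$ in case 2. Theorems \ref{poisson} and \ref{normal} give the three assertions.
\end{proof}

\begin{cor}
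Let $D_r$ be the minimum parsimony distance after $r$ ordinary riffle shuffles of $n$ cards, and put $k=2^r$. Let $\xi=1.2564\ldots$ be the positive root of $e^\xi=1+2\xi$. If $r\to\infty$ and $(n-\xi k)/\sqrt k\to t\in[-\infty,\infty]$, then
\[ \pp(D_r=r)\to\Phi\left(\frac{(2\xi-1)\,t}{\sqrt{\xi(1+2\xi)(3-2\xi)}}\right). \]
\end{cor}

\begin{proof}
The event $D_r=r$ is the event $X<k/2$. By Lemma \ref{floor} its probability is nondecreasing in $n$, so it suffices to treat finite $t$. We use Proposition \ref{moments}. From $0\leq e^{-jx}-b_j\leq(jx)^2e^{-jx}/n$ we get
\[ \lambda=\frac{kx}{e^x-1}+O(1)=\frac k2-\frac{2\xi-1}{4\xi}\,t\sqrt k+o(\sqrt k). \]
As in (\ref{Rn}), $0\leq b_jb_{j'}-b_{j+j'}\leq4jj'x^2b_jb_{j'}/n$. So by dominated convergence
\[ \frac{\sigma^2}n\to\frac1{e^\xi-1}-\sum_{j,j'\geq1}(jj'\xi^2-1)e^{-(j+j')\xi}=\frac{(1+2\xi)(3-2\xi)}{16\xi^2}. \]
These estimates agree with Propositions 4.5 and 4.6 of \cite{F2}. Theorem \ref{normal} now gives the result.
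\end{proof}

\end{document}
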